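\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\Pre}{\mathcal P}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

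\begin{document}
\title[The complex volume via Stokes' theorem]{The complex volume of a representation\\via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zickert's simplicial formula for the complex volume of a boundary-parabolic $\PSL(2,\C)$--representation of a tame $3$--manifold. The Chern--Simons form has an explicit primitive near each vertex of a triangulation, and three applications of Stokes' theorem turn its integral into the sum of dilogarithms. The representation need not lift to $\SL(2,\C)$, and for a cusped hyperbolic manifold we recover Meyerhoff's invariant directly from its definition.
\end{abstract}
\maketitle

\section*{Introduction}
An oriented, complete hyperbolic $3$--manifold $M$ of finite volume has a \emph{complex volume}
\[\Vol(M)+i\CS(M)\in\C/i\pi^2\Z.\]
Its imaginary part is $2\pi^2$ times the Chern--Simons invariant of the metric, defined for cusped manifolds by Meyerhoff~\cite{Meyerhoff}. Building on work of Dupont~\cite{Dupont}, Neumann~\cite{Neumann} expressed the complex volume as a sum of values of an extended Rogers dilogarithm $\widehat L$, one for each simplex of an ideal triangulation. The branches of the logarithms in his formula are found by solving a system of linear equations over $\Z$.

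Zickert~\cite{Zickert} discovered that the branches can simply be written down. Let $M$ be any tame oriented $3$--manifold with an ordered triangulation, and let $\rho\colon\pi_1(M)\to\PSL(2,\C)$ be boundary-parabolic. Attach vectors $\pm v_i\in\C^2$ equivariantly to the vertices in the universal cover, independent along each edge, and choose for each edge of the triangulation any logarithm $l_{ij}$ of $\pm\det(v_i,v_j)$. Each $3$--simplex $\Delta$ then has a flattening
\[w(\Delta)=(l_{03}+l_{12}-l_{02}-l_{13},\ l_{02}+l_{13}-l_{01}-l_{23})\]
and an orientation sign $\epsilon_\Delta$. The main result of \cite{Zickert} consists of three assertions. First, $\sum\epsilon_\Delta[w(\Delta)]$ is an element of the extended Bloch group that depends only on $M$ and $\rho$. Second, $\sum\epsilon_\Delta\widehat L(w(\Delta))$ is the Cheeger--Chern--Simons invariant of $\rho$ when $M$ is closed. Third, for the geometric representation of a closed or cusped hyperbolic manifold,
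\[\sum_\Delta\epsilon_\Delta\widehat L(w(\Delta))=i\bigl(\Vol(M)+i\CS(M)\bigr)\in\C/\pi^2\Z.\]
We prove these as Theorems~\ref{bloch}, \ref{formula} and~\ref{hyperbolic}. In the second, we identify the sum with a Chern--Simons integral for every tame $M$.

The proof in \cite{Zickert} is a reduction to the main theorems of \cite{Neumann}. It uses the isomorphism of $H_3(\PSL(2,\C))$ with the extended Bloch group, Neumann's formulas for closed and cusped manifolds, his combinatorics of flattenings, and the divisibility of $H_3(\PSL(2,\C))$. The extension to higher rank by Garoufalidis--Thurston--Zickert~\cite{GTZ} rests on results of the same kind. The work closest to ours is that of March\'e~\cite{Marche}, who proves Neumann's formula without group homology for representations that lift to $\SL(2,\C)$. He builds a flat connection on a simplex truncated at both vertices and edges, computes the variation of its Chern--Simons integral, finds the constant of integration from the five term relation, and glues. Freed--Neitzke~\cite{FN} derive a formula for $\SL(2,\C)$ from abelian spin Chern--Simons theory on a branched double cover.

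Our proof builds no connection on a simplex and has no unknown constant to determine. We take an arbitrary trivialization of the flat bundle, and adapt the triangulation to it. The second column $t$ of the trivialization is treated as an extra, moving vertex. Joining $t$ to a vertex, an edge and a triangle gives a $2$--form $\omega$, a $1$--form $\eta$ and a function $\Lambda$ satisfying
\[\Omega=d\omega,\qquad \delta\omega=d\eta,\qquad \delta\eta=d\Lambda,\qquad \delta\Lambda=\widehat L,\]
where $\Omega$ is the Chern--Simons form and $\delta$ is the simplicial coboundary. Stokes' theorem on the dual cells then gives the formula. This is done in Section~\ref{stokessec}. Section~\ref{simplexsec} proves what we need about $\widehat L$, and Section~\ref{invsec} defines the two sides of the formula and shows that two surgeries make the bundle trivial. Section~\ref{hypsec} compares the integral with Meyerhoff's definition. Besides calculus, we use only basic topology of manifolds and Lie groups. No theorem of \cite{Neumann} or \cite{Zickert} enters the proofs of the three assertions.

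Several ingredients are borrowed. The content of Section~\ref{simplexsec} is due to Neumann~\cite{Neumann}, Dupont--Zickert~\cite{DZ} and Zickert~\cite{Zickert}, and the rescaling in the proof of Theorem~\ref{bloch} is Zickert's. Passing from a closed form to a cocycle through successive primitives is Weil's proof of de Rham's theorem~\cite{Weil}. Our chain of primitives is an elementary relative of Goncharov's cocycles for the second Chern class~\cite{Goncharov,GK} and of the $K_2$--torsor on $\SL_2$ studied in~\cite{BD}. The decomposition \eqref{yoshida} of $\Omega$ is due to Yoshida~\cite{Yoshida}.

\section{The complex of labeled simplices}\label{simplexsec}
This section collects the algebra behind the formula. Throughout, $G=\PSL(2,\C)$ and $V=(\C^2\setminus\{0\})/\pm1$. We write $e_1,e_2$ for the standard basis of $\C^2$. The stabilizer of $e_1\in V$ is the group $P\cong\C$ of unipotent upper triangular matrices, so $V=G/P$. In \cite{Zickert} the points of $G/P$ appear as euclidean horospheres.

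\begin{defn}
A \emph{flattening} of $z\in\C\setminus\{0,1\}$ is a pair
\[(w_0,w_1)=(\Log z+p\pi i,\ -\Log(1-z)+q\pi i),\qquad p,q\in\Z,\]
where $\Log$ is the principal branch. With $L(z)=\Li_2(z)+\frac12\Log z\Log(1-z)$, put
\[\widehat L(w_0,w_1)=L(z)+\frac{\pi i}{2}\bigl(q\Log z+p\Log(1-z)\bigr)-\frac{\pi^2}{6}\in\C/\pi^2\Z.\]
\end{defn}

The pair determines $z$, since $2z=1+e^{2w_0}-e^{-2w_1}$, and the flattenings form a covering space of $\C\setminus\{0,1\}$. When $z$ crosses $(-\infty,0)$ downwards, $\Log z$ and $p$ jump by $-2\pi i$ and $2$, so $\widehat L$ jumps by $q\pi^2$. When it crosses $(1,\infty)$ downwards, $\Log(1-z)$, $q$ and $\Li_2(z)$ jump by $2\pi i$, $2$ and $-2\pi i\Log z$, so $\widehat L$ jumps by $-p\pi^2$. Hence $\widehat L$ is a holomorphic map to $\C/\pi^2\Z$, and differentiation gives
\begin{equation}\label{dL}
d\widehat L=\tfrac12(w_1\,dw_0-w_0\,dw_1).
\end{equation}

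\begin{defn}
A \emph{labeled $n$--simplex} is a tuple $(v_0,\dots,v_n)$ in $V$ together with complex numbers $l_{ij}=l_{ji}$, for $i\ne j$, such that $e^{l_{ij}}=\pm\det(v_i,v_j)$. Let $X$ be the $\Delta$--complex of all labeled simplices, where the face $\partial_k$ omits $v_k$. The group $G$ acts on $X$ by moving the $v_i$ and keeping the $l_{ij}$.
\end{defn}

The complex $X$ is contractible. Indeed, any finite subcomplex can be coned off, by choosing a vector independent of each of its vertices and a logarithm for each new edge.

For a labeled $3$--simplex $\Delta$, define $w(\Delta)=(w_0,w_1)$ by
\begin{equation}\label{w}
w_0=l_{03}+l_{12}-l_{02}-l_{13},\qquad w_1=l_{02}+l_{13}-l_{01}-l_{23}.
\end{equation}
Fix signs for the $v_i$ and let $c_{ij}=\det(v_i,v_j)$. The cross-ratio of the four lines is $z=c_{03}c_{12}/(c_{02}c_{13})$, and the Pl\"ucker relation gives $1-z=c_{01}c_{23}/(c_{02}c_{13})$. Thus $w(\Delta)$ is a flattening of $z$. We abbreviate $\widehat L(w(\Delta))$ to $\widehat L(\Delta)$.

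For any alternating biadditive pairing $\wedge$ we have the formal identity
\begin{equation}\label{wedge}
w_0\wedge w_1=\mu_{123}-\mu_{023}+\mu_{013}-\mu_{012},\qquad \mu_{ijk}=(l_{ij}-l_{jk})\wedge(l_{ik}-l_{jk}).
\end{equation}
Both sides expand to $B\wedge A+C\wedge B+A\wedge C$, where $A=l_{01}+l_{23}$, $B=l_{02}+l_{13}$ and $C=l_{03}+l_{12}$. Since the right side of \eqref{wedge} is a coboundary, the alternating sum of $w_0\wedge w_1$ over the faces of a $4$--simplex is zero.

\begin{lemma}\label{fiveterm}
Every labeled $4$--simplex $\sigma$ satisfies $\sum_k(-1)^k\widehat L(\partial_k\sigma)=0$. Hence $\widehat L$ induces a homomorphism $H_3(X/G)\to\C/\pi^2\Z$.
\end{lemma}
\begin{proof}
Let the $v_i$ and $l_{ij}$ vary. By \eqref{dL}, and \eqref{wedge} for the pairing $\frac12(y\,dx-x\,dy)$ of functions $x,y$, the sum is locally constant. The space of five pairwise independent vectors is connected, and logarithms can be continued along paths. We may therefore assume that $v_i=(1,x_i)$ with real $x_0<\dots<x_4$. All five cross-ratios now lie in $(0,1)$, where
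\[\widehat L(w_0,w_1)=L(z)-\frac{\pi^2}{6}+\frac i2(\re w_0\im w_1-\re w_1\im w_0).\]
The last term is again an alternating pairing, so it drops out of the sum. Let $x_0\to x_1$. The cross-ratios of $\partial_0\sigma$ and $\partial_1\sigma$ have the same limit, and the other three tend to $1$. As $L(z)\to\pi^2/6$ for $z\to1$, the sum is zero.
\end{proof}

We recall Neumann's definition of the extended Bloch group. A flattening assigns the \emph{log-parameter} $w_0$ to the edges $01$ and $23$, $w_1$ to $03$ and $12$, and $-w_0-w_1$ to $02$ and $13$. The abelian group $\widehat\Pre(\C)$ is generated by flattenings, subject to a transfer relation, which we will not need, and to the following relation. Take flattenings of the five cross-ratios determined by five distinct points of $\C P^1$. If the alternating sum of the log-parameters vanishes at each of the ten edges, then the alternating sum of the flattenings is zero. The \emph{extended Bloch group} $\widehat\B(\C)$ is the kernel of the map $\widehat\Pre(\C)\to\wedge^2_\Z\C$ given by $w_0\wedge w_1$.

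\begin{lemma}\label{psi}
The assignment $\Delta\mapsto[w(\Delta)]$ induces a map $\Psi\colon H_3(X/G)\to\widehat\B(\C)$.
\end{lemma}
\begin{proof}
Cycles go to $\widehat\B(\C)$ by \eqref{wedge}. Fix an edge $ij$ of a labeled $4$--simplex and put $a_k=l_{ik}-l_{jk}$. By \eqref{w}, the face with orientation $(i,j,k,m)$ contributes $a_m-a_k$ to the signed sum of log-parameters at $ij$. Up to a common sign, the three faces around $ij$ are oriented as $(i,j,k,m)$, $(i,j,m,n)$ and $(i,j,n,k)$. Their contributions cancel, so boundaries go to zero.
\end{proof}

\section{The invariants of a representation}\label{invsec}
We now define the two sides of the formula. Let $M$ be \emph{tame}, that is, the interior of a compact $3$--manifold $N$, which we take to be smooth, oriented and connected. The boundary of $N$ is arbitrary and may be empty. Let $\tilde N$ be the universal cover, and let $\hat M$ be $N$ with a cone attached to each boundary component. An \emph{ordered triangulation} of $M$ is a $\Delta$--complex structure on $\hat M$ in which these cones are standard neighborhoods of vertices, called \emph{ideal}. Other vertices are allowed. It lifts to $\tilde N$ with its boundary components coned off.

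Let $\rho\colon\pi_1(M)\to G$ be \emph{boundary-parabolic}, meaning that the image of each peripheral subgroup fixes a point of $V$. We can then choose $\rho$--equivariantly a point $v_S\in V$ for each component $S$ of $\partial\tilde N$. We call this a \emph{boundary decoration}. Equivariant maps on $\tilde N$ will be freely regarded as sections of flat bundles over $N$.

\begin{defn}
Let $W$ be obtained from $N\times[0,1]$ by attaching handles to the interior of $N\times\{1\}$, and suppose that the flat $G$--bundle has been extended over $W$. The new top $N'$ of $W$, with its flat bundle and the old boundary decoration, is said to arise from $N$ by \emph{flat surgery}.
\end{defn}

\subsection{The fundamental class}
Since $X$ is contractible, there is an equivariant map $\tilde N\to X$ sending each $S$ to the vertex $v_S$. It induces a map $\hat M\to X/G$ that is constant on each cone. Let $[\rho]\in H_3(X/G)$ be the image of the orientation class.

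\begin{lemma}\label{classinv}
For a fixed boundary decoration, $[\rho]$ is independent of the equivariant map and is unchanged by flat surgery.
\end{lemma}
\begin{proof}
Take $W$ as above, with no handles for the first claim. The choices on $N$ and $N'$, together with the boundary decoration on $\partial N\times[0,1]$, give a section of the flat $X$--bundle over $\partial W$. It extends over $W$ because $X$ is contractible. The induced map to $X/G$ is a homology between the two cycles.
\end{proof}

\begin{defn}
A \emph{labeling} of an ordered triangulation is an equivariant choice of a point $v_i\in V$ at each lifted vertex, such that the two ends of each edge are independent, together with a logarithm $l_{ij}$ of $\pm\det(v_i,v_j)$ for each edge of $\hat M$.
\end{defn}

This is a decoration in the sense of \cite{Zickert} together with a choice of logarithms. It restricts to a boundary decoration at the ideal vertices, and it defines an equivariant simplicial map to $X$. Stretching a collar of $\partial N$ over the cones turns this into a map $\tilde N\to X$ as above. Consequently
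\begin{equation}\label{cycle}
[\rho]=\Bigl[\sum_\Delta\epsilon_\Delta\Delta\Bigr],
\end{equation}
where $\Delta$ runs over the labeled $3$--simplices of $\hat M$, and $\epsilon_\Delta=\pm1$ compares the vertex ordering with the orientation of $M$.

\begin{thm}\label{bloch}
For any labeled ordered triangulation, the element $\sum\epsilon_\Delta[w(\Delta)]$ lies in $\widehat\B(\C)$. It depends only on $M$ and the conjugacy class of $\rho$.
\end{thm}
\begin{proof}
The element is $\Psi([\rho])$, and conjugation does not affect the $l_{ij}$. It remains to change the boundary decoration at one component of $\partial N$. If the holonomy of that component is trivial, use a path in $X$ between the two decorations along the $[0,1]$ factor in the proof of Lemma~\ref{classinv}. This shows that $[\rho]$ is unchanged. Otherwise the holonomy determines the line through $v_S$, so the change is multiplication by some $e^x$. Put $x_i=x$ at the corresponding ideal vertex and $x_i=0$ at all others. The labeling $e^{x_i}v_i$, $l_{ij}+x_i+x_j$ induces the new boundary decoration and has the same flattenings~\eqref{w}.
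\end{proof}

\subsection{The Chern--Simons integral}
The flat $G$--bundle may have no section. We therefore embed $G$ by the adjoint representation in $\SL(3,\C)$, which is $2$--connected. The closed bi-invariant form $\Tr((g^{-1}dg)^3)$ on $\SL(n,\C)$ has periods in $24\pi^2\Z$, so
\[\Omega=-\tfrac1{24}\Tr\bigl((g^{-1}dg)^3\bigr)\]
has periods in $\pi^2\Z$ on $\SL(3,\C)$. The trace form of the adjoint representation is four times that of the standard one. Hence on $G$,
\begin{equation}\label{abc}
\Omega=-a\wedge b\wedge c,\qquad\text{where }g^{-1}dg=\Mat abc{-a}.
\end{equation}

\begin{defn}
A \emph{frame} is a smooth equivariant map $f\colon\tilde N\to\SL(3,\C)$ sending each boundary component $S$ into the $P$--coset $\{g\in G\mid ge_1=v_S\}$. The form $f^*\Omega$ descends to $N$, and the \emph{Chern--Simons integral} is
\[I(\rho)=\int_Nf^*\Omega\in\C/\pi^2\Z.\]
\end{defn}

Frames exist because $P$ is contractible and $\SL(3,\C)$ is $2$--connected. In the frame $f$ the flat connection is $A=f^{-1}df$, and $f^*\Omega=\frac18\Tr(A\wedge dA+\frac23A^3)$. For closed $M$, the integral is thus the Cheeger--Chern--Simons invariant $\hat c_2$ of $\rho$; see \cite{CheegerSimons} and, for the normalization, \cite[Section~2]{GTZ}.

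\begin{lemma}\label{intinv}
For a fixed boundary decoration, $I(\rho)$ is independent of the frame and is unchanged by flat surgery.
\end{lemma}
\begin{proof}
With $W$ as before, join frames on $N$ and $N'$ over $\partial N\times[0,1]$ inside the prescribed cosets. These have real dimension $2$, so $\Omega$ vanishes on them. By $2$--connectivity the section extends from $\partial W$ to the complement of finitely many balls in $W$. By Stokes' theorem the two integrals differ by integrals of $\Omega$ over $3$--spheres, which are periods.
\end{proof}

\begin{lemma}\label{surgery}
After flat surgery there is a frame with values in $G$.
\end{lemma}
\begin{proof}
We have $\pi_1(G)=\Z/2$ and $\pi_2(G)=0$, so the only obstruction lies in $H^2(N,\partial N;\Z/2)\cong H_1(N;\Z/2)$. Represent it by a loop $\kappa$. Every element of $G$ is a square, so we can attach a $1$--handle whose core loop $\nu$ has $\rho(\nu)^2=\rho(\kappa)^{-1}$. The obstruction vanishes on the belt sphere and is still represented by $\kappa$. It is therefore also represented by a knot in the class $\kappa\nu^2$, which has trivial holonomy. A $G$--valued frame exists outside a tubular neighborhood $T$ of this knot.

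In a flat trivialization over $T$, the frame gives a homomorphism $\pi_1(\partial T)\to\pi_1(G)=\Z/2$. If this kills the meridian, the frame extends over $T$. If not, it kills some longitude, and we attach a $2$--handle with that framing. The flat bundle extends trivially over the handle, and the frame extends over the new solid torus.
\end{proof}

\section{The simplicial formula}\label{stokessec}
We first make the local computation, and then integrate it. Let $f$ be a smooth map from a manifold to $G$, with columns $\pm(s,t)$. We keep the names $a,b,c$ for the pullbacks of the forms in \eqref{abc}. Fix a labeled simplex $(v_i;l_{ij})$, and suppose that $u_i$ are smooth functions with
\begin{equation}\label{u}
e^{u_i}=\pm\det(v_i,t).
\end{equation}
We may then add $t$ to the simplex as a first vertex, with label $u_i$ on the edge from $t$ to $v_i$. For $i<j<k$ define
\begin{align*}
\omega_i&=r_i\,b\wedge a,\qquad\text{where }r_i=\det(v_i,s)/\det(v_i,t),\\
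\eta_{ij}&=\tfrac12\bigl((u_i-l_{ij})\,du_j-(u_j-l_{ij})\,du_i\bigr),\\
\Lambda_{ijk}&=\widehat L(t,v_i,v_j,v_k).
\end{align*}
These do not depend on choices of sign, and they are unchanged when $f$ and the $v_i$ are multiplied on the left by the same element of $G$.

\begin{prop}\label{descent}
We have
\begin{align*}
f^*\Omega&=d\omega_i,\\
\omega_j-\omega_i&=d\eta_{ij},\\
\eta_{jk}-\eta_{ik}+\eta_{ij}&=d\Lambda_{ijk},\\
\Lambda_{123}-\Lambda_{023}+\Lambda_{013}-\Lambda_{012}&=\widehat L(v_0,v_1,v_2,v_3).
\end{align*}
\end{prop}
\begin{proof}
From $ds=as+ct$ and $dt=bs-at$ we obtain
\[du_i=r_ib-a,\qquad dr_i=c+2r_ia-r_i^2b.\]
The Maurer--Cartan equation gives $b\wedge a=\frac12db$, so $d\omega_i=c\wedge b\wedge a=f^*\Omega$. Next,
\[d\eta_{ij}=du_i\wedge du_j=(r_j-r_i)\,b\wedge a=\omega_j-\omega_i.\]
For the third equation, apply \eqref{dL} and \eqref{wedge} to $(t,v_i,v_j,v_k)$ with the pairing $\frac12(y\,dx-x\,dy)$. The face opposite $t$ has constant labels and contributes zero, while the face $(t,v_i,v_j)$ has $\mu=-\eta_{ij}$, and likewise for the other two. The fourth equation is Lemma~\ref{fiveterm} for $(t,v_0,v_1,v_2,v_3)$.
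\end{proof}

\begin{thm}\label{formula}
Let $\rho$ be a boundary-parabolic representation of a tame oriented $3$--manifold. For every labeled ordered triangulation,
\[\sum_\Delta\epsilon_\Delta\widehat L(\Delta)=I(\rho)\in\C/\pi^2\Z.\]
\end{thm}
\begin{proof}
Use the boundary decoration given by the labeling. By \eqref{cycle} the left side is $\widehat L([\rho])$. By Lemmas~\ref{classinv}, \ref{intinv} and~\ref{surgery} we may assume that there is a frame $f\colon\tilde N\to G$, and it suffices to prove the equation for one labeled triangulation with this boundary decoration.

Choose neighborhoods $U$ of $1\in G$ and $U'$ of $e_1\in\C^2$ such that $\det(\xi,ge_2)^2$ has positive real part for $g\in U$ and $\xi\in U'$. Take a smooth simplicial triangulation of $N$ so fine that $f(x)^{-1}f(y)\in U$ whenever $x$ and $y$ lie in one simplex of $\tilde N$. Cone it off to triangulate $\hat M$, and order the vertices. Extend $f$ over the cones minus the ideal vertices by making it constant along rays. Then $f^*\Omega=0$ on the cones.

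Label the ideal vertices by the $v_S$, and every other lifted vertex $i$ by $v_i=f(i)\xi_i$, where $\xi_i\in U'$ depends only on the image of $i$ in $N$. For generic $\xi_i$ the ends of every edge are independent. Choose the $l_{ij}$ arbitrarily. On the closed star of the vertex $i$, ideal vertices removed, the function
\[u_i=\tfrac12\Log\bigl(\det(v_i,t)^2\bigr)\]
is continuous, is smooth on each simplex, and satisfies \eqref{u}. For an ordinary vertex this follows from the choice of $U$ and $U'$. For an ideal vertex we have $s=\pm v_i$ on the star, so $u_i=0$, and also $\omega_i=0$. By equivariance, $\omega$, $\eta$ and $\Lambda$ descend to $\hat M$.

Let $D_\sigma$ be the block of the barycentric subdivision dual to a $k$--simplex $\sigma$, oriented so that $\sigma$ followed by $D_\sigma$ gives the orientation of $M$. It lies in the star of every vertex of $\sigma$. With $[\sigma':\sigma]$ denoting incidence numbers,
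\[\partial D_\sigma=(-1)^{k+1}\sum_{\sigma'}[\sigma':\sigma]\,D_{\sigma'},\]
and the block dual to a $3$--simplex $\Delta$ is its barycenter with sign $\epsilon_\Delta$. Stokes' theorem applies to each block. The only block containing an ideal vertex $i$ is $D_i$, and there it holds trivially since $\omega_i=0$. Proposition~\ref{descent} now gives
\[\int_Nf^*\Omega=\sum_i\int_{D_i}d\omega_i=-\sum_{ij}\int_{D_{ij}}d\eta_{ij}=-\sum_{ijk}\int_{D_{ijk}}d\Lambda_{ijk}=\sum_\Delta\epsilon_\Delta\widehat L(\Delta),\]
where the sums run over the vertices, edges, triangles and $3$--simplices of $\hat M$, and the last equality holds modulo $\pi^2$.
\end{proof}

In particular, by Theorem~\ref{bloch} and its proof, $I(\rho)$ does not depend on the boundary decoration.

\begin{remark}
The results of \cite{Zickert} are phrased in terms of group homology, and the translation is as follows. The chains of $X$ in positive degrees form a free $G$--resolution of the kernel of $\Z[G/P]\to\Z$, so $H_3(X/G)$ is the relative group $H_3(G,P)$. Let $\iota\colon H_3(G)\to H_3(G,P)$ be the natural map. Every class in $H_3(G)$ is represented by a closed $3$--manifold, so Theorem~\ref{formula} gives $\widehat L\circ\Psi\circ\iota=\hat c_2$.

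Zickert also notes that $\Psi\circ\iota$ is Neumann's isomorphism $\lambda\colon H_3(G)\to\widehat\B(\C)$, so that $\Psi$ splits $\iota$. This statement about $\lambda$ follows too, granted the properties of $\lambda$ and $\widehat\B(\C)$ in \cite{Neumann}. Both maps lift the cross-ratio map to the classical Bloch group $\B(\C)$, and both become $\hat c_2$ under $\widehat L$. The kernel of $\widehat\B(\C)\to\B(\C)$ is a copy of the group of roots of unity, on which $\widehat L$ is the injective map $z\mapsto\frac{\pi i}2\Log z$.
\end{remark}

\section{The complex volume of a hyperbolic manifold}\label{hypsec}
It remains to evaluate $I(\rho)$ for the geometric representation. We use the upper half space model with coordinates $(x,y,h)$, and identify $G$ with the oriented orthonormal frame bundle of $\H^3$ by acting on the coordinate frame at $(0,0,1)$. Define real forms $\theta_k,\phi_k$ on $G$ by $\zeta_k=\theta_k+i\phi_k$, where
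\[\zeta_1=b+c,\qquad\zeta_2=-i(b-c),\qquad\zeta_3=2a.\]
The matrix $\Mat abc{-a}$ moves the base point with velocity $(b+\bar c,\,2\re a)\in\C\times\R$, so the $\theta_k$ are the canonical $1$--forms. The Maurer--Cartan equation reads $d\zeta_1=i\zeta_2\wedge\zeta_3$ and its cyclic permutations. Its real part is the structure equation $d\theta_j=-\sum_k\theta_{jk}\wedge\theta_k$, with Levi-Civita forms
\[(\theta_{23},\theta_{31},\theta_{12})=-(\phi_1,\phi_2,\phi_3).\]
The curvature forms are $\Theta_{jk}=-\theta_j\wedge\theta_k$. Omitting wedge signs, the Riemannian Chern--Simons form is
\[Q=\theta_{12}\theta_{13}\theta_{23}+\sum_{j<k}\theta_{jk}\Theta_{jk}=-\phi_1\phi_2\phi_3+\sum_{\mathrm{cyc}}\phi_1\theta_2\theta_3=\im(\zeta_1\zeta_2\zeta_3).\]
Put $\vol=\theta_1\theta_2\theta_3$ and $\gamma=\sum_k\theta_k\phi_k$. The Maurer--Cartan equation gives $d\gamma=-3\,\vol-\sum_{\mathrm{cyc}}\theta_1\phi_2\phi_3$, so $\re(\zeta_1\zeta_2\zeta_3)=4\,\vol+d\gamma$. By \eqref{abc},
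\begin{equation}\label{yoshida}
\Omega=\tfrac i4\zeta_1\zeta_2\zeta_3=i\,\vol-\tfrac14Q+\tfrac i4d\gamma.
\end{equation}

Meyerhoff's definition~\cite{Meyerhoff} uses an orthonormal frame field $f$ on the complement of a link $K\subset M$, with the following behavior at the cusps and at $K$; see also \cite{Yoshida} and \cite[Section~3.1]{MP}. In each cusp $f$ is \emph{linear}: it equals $(h\partial_x,h\partial_y,h\partial_h)$ in suitable coordinates with the cusp at $\infty$. Along $K$ it has a \emph{special singularity}: in a tube around $K$ we have $f=f_0R(\vartheta)$. Here $f_0$ is a smooth frame field whose first vector along $K$ is the unit tangent, $\vartheta$ is the polar angle of the normal discs in the frame $f_0$, and $R(\vartheta)=\exp\bigl(\frac{i\vartheta}2\Mat0110\bigr)$ is the rotation about the first axis. Then
\begin{equation}\label{meyerhoff}
\cs(M)=\frac1{8\pi^2}\int_{M\setminus K}f^*Q-\frac{\tau}{4\pi}\in\R/\tfrac12\Z,\qquad\tau=-\int_Kf_0^*\theta_{23}=\int_Kf_0^*\phi_1,
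\end{equation}
and $\CS(M)=2\pi^2\cs(M)$. For closed $M$ one can take $K$ empty, which gives the usual definition.

\begin{thm}\label{hyperbolic}
Let $M$ be an oriented, complete hyperbolic $3$--manifold of finite volume. For every ordered triangulation labeled with respect to the geometric representation $\rho$,
\[\sum_\Delta\epsilon_\Delta\widehat L(\Delta)=i\bigl(\Vol(M)+i\CS(M)\bigr)\in\C/\pi^2\Z.\]
\end{thm}
\begin{proof}
By Theorem~\ref{formula} we must compute $I(\rho)$, using any boundary decoration. For closed $M$, integrate \eqref{yoshida}. In general, let $N\supset K$ be the complement of horoball cusp neighborhoods on which $f$ is linear, and let $T$ be a thin tube around $K$. Regard $f$ as an equivariant map to $G$.

On a horoball, $f$ is a left translate of $\Mat1{x+iy}01\Mat{h^{1/2}}00{h^{-1/2}}$. It therefore maps each horosphere into a $P$--coset, as required of a frame. Moreover $f^*\Omega=0$ and $f^*\gamma=2h^{-2}dx\wedge dy$ there, so the integral of $f^*\gamma$ over a cusp torus tends to zero as $h\to\infty$. Thus \eqref{yoshida} gives
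\begin{equation}\label{outside}
\int_{N\setminus T}f^*\Omega=i\Vol(M\setminus T)-\frac14\int_{M\setminus T}f^*Q-\frac i4\int_{\partial T}f^*\gamma.
\end{equation}

Extend the loop $R$ to a smooth map $\bar R$ from the disc to $\SL(3,\C)$, equal to $R(\vartheta)$ near the boundary. Replacing $f$ by $f_0\bar R$ in $T$ produces a frame on all of $N$. Expanding the cube in the definition of $\Omega$ gives the Polyakov--Wiegmann identity
\[(f_0\bar R)^*\Omega=f_0^*\Omega+\bar R^*\Omega+\tfrac18\,d\Tr\bigl(f_0^{-1}df_0\wedge d\bar R\,\bar R^{-1}\bigr).\]
Here $\bar R^*\Omega=0$, as $\bar R$ factors through a disc. On the Lie algebra of $G$ the trace form is $2\sum_k\zeta_k\otimes\zeta_k$, and $dR\,R^{-1}$ has $\zeta$--coordinates $(i\,d\vartheta,0,0)$. Hence
\begin{equation}\label{inside}
\int_T(f_0\bar R)^*\Omega=\int_Tf_0^*\Omega+\frac i4\int_{\partial T}f_0^*\zeta_1\wedge d\vartheta.
\end{equation}
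Passing from $f_0$ to $f_0R$ adds $d\vartheta$ to $\phi_1$ and then applies the same rotation to $(\theta_k)$ and $(\phi_k)$, so $f^*\gamma=f_0^*\gamma+f_0^*\theta_1\wedge d\vartheta$. The boundary terms in \eqref{outside} and \eqref{inside} therefore add up to
\[-\frac14\int_{\partial T}f_0^*\phi_1\wedge d\vartheta-\frac i4\int_{\partial T}f_0^*\gamma.\]
Let $T$ shrink to $K$. Since $f_0$ is smooth, the integrals of $f_0^*\Omega$ and $f_0^*\gamma$ tend to zero. The surface $\partial T$ is oriented by $\partial_\vartheta$ followed by the direction of $K$, so $\int_{\partial T}f_0^*\phi_1\wedge d\vartheta\to-2\pi\tau$. We conclude that
\[I(\rho)=i\Vol(M)-\frac14\int_{M\setminus K}f^*Q+\frac\pi2\tau,\]
which by \eqref{meyerhoff} equals $i(\Vol(M)+i\CS(M))$.
\end{proof}

\end{document}
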